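\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ar}{\mathfrak{a}_r}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Simple weight Virasoro modules]{A short simplicity proof for a class of weight Virasoro modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Lu and Zhao attached a weight Virasoro module $\NN(M,\alpha)$ to each module $M$ over a finite dimensional solvable Lie algebra $\ar$ and each $\alpha\in\C$, and determined when it is simple. We give a short proof of their criterion. The idea is to consider vectors of a submodule that depend polynomially on the weight: their leading coefficients form an $\ar$-submodule of $M$. The proof uses no quadratic elements of the enveloping algebra, and it treats the infinite dimensional modules $M$ and the intermediate series together. The same idea gives the isomorphism criterion and the simplicity of the twisted modules $\NN(M,\beta)$, $\beta\in\C[t,t^{-1}]$.
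\end{abstract}

\vskip 5pt
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68

\section{Introduction}

Throughout, $\Z$, $\Z_+$ and $\C$ stand for the integers, the nonnegative integers and the complex numbers. All vector spaces are complex. For a vector space $V$, we write $V^*$ for its dual and $V[x]$ for the polynomials in $x$ with coefficients in $V$. Such a polynomial is zero if it has infinitely many roots.

The {\em Virasoro algebra} $\V$ is spanned by a central element $c$ and elements $d_i$, $i\in\Z$, with
\[
[d_i,d_j]=(j-i)d_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}c.
\]
For $r\in\Z_+$, let $\ar$ be the Lie algebra with basis $\bar d_0,\dots,\bar d_r$ and bracket $[\bar d_i,\bar d_j]=(j-i)\bar d_{i+j}$, where $\bar d_k=0$ for $k>r$.

Simple weight $\V$-modules having a nonzero finite dimensional weight space were classified in \cite{Mt,MZ}. Early examples with infinite dimensional weight spaces appeared in \cite{Zh,CM}. Liu, Lu and Zhao \cite{LLZ} constructed many more, the modules $\NN(M,\alpha)$ recalled in Sect.~2. Their main result \cite[Theorem 4]{LLZ} says that $\NN(M,\alpha)$ is simple whenever $r\ge1$, $M$ is a simple $\ar$-module and $\bar d_r$ is injective on $M$. Together with the classical case of the intermediate series \cite{KR}, this gives a necessary and sufficient condition for simplicity, stated in this combined form in \cite[Sect.~2]{LiZ}.

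The proof of the criterion in \cite{LLZ} sets aside the one dimensional modules $M$ and chooses $r$ so that $\bar d_r$ is bijective. Its key step computes a finite difference of order $2r+2$ of the products $d_{l-m}d_m$, which acts through $\bar d_r^{\,2}$. Later papers on related modules \cite[Sect.~4]{LZ}, \cite[Sect.~3.1]{LiZ} also extract top coefficients from these products, and they quote \cite{LLZ} for $\NN(M,\alpha)$ itself.

Here we prove the whole criterion without these products, without any use of $\bar d_r$, and without separating the intermediate series. In outline, a nonzero vector of a submodule gives a polynomial with values in $M$, and a nonzero functional vanishing on the submodule gives a polynomial with values in $M^*$. For simple $M$, one of the two must be zero, and the two possibilities are exactly the two exceptions in the criterion.

The results are those of \cite{LLZ}; what we offer is the argument. As in \cite{LLZ}, it rests on the polynomial dependence of the action of $d_m$ on $m$. The operators on $M[x]$ in (b) of Sect.~3 define the module $F(M,\Omega(1,1))$ of \cite{LiZ}, where it is related to $\NN(M,0)$ by the weighting functor of Mathieu and Nilsson \cite{N}. Filtering by degree is a standard device for induced modules, and a calculation similar to that of Lemma~\ref{lead} occurs in \cite[Sect.~4]{LZ}. No result of these papers is used below.

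In Sect.~2 we recall the modules. In Sect.~3 we prove the simplicity criterion (Lemma~\ref{lead} and Theorem~\ref{simple}) and then the isomorphism criterion. Sect.~4 deals with the twisted modules.

\section{The weight Virasoro modules $\NN(M,\alpha)$}

Put
\[
D(x)=\sum_{i=0}^r\frac{x^{i+1}}{(i+1)!}\,\bar d_i\in\ar[x].
\]
Then $D(0)=0$, and {\em the elements $D(m)$, $m\in\Z$, span $\ar$}, by the Vandermonde determinant. For an $\ar$-module $M$ and $\alpha\in\C$, let
\[
\NN(M,\alpha)=\bigoplus_{\lambda\in\alpha+\Z}M\otimes t^\lambda ,
\]
where $c$ acts as zero and
\begin{equation}\label{def}
d_m(v\otimes t^\lambda)=\big(\lambda+D(m)\big)v\otimes t^{\lambda+m}.
\end{equation}
Our $v\otimes t^{\alpha+n}$ is the vector written $v\otimes t^n$ in \cite{LLZ}.

\medskip
\noindent{\bf Example.} For $b\in\C$, let $\C_b$ be the one dimensional $\ar$-module on which $\bar d_0$ acts as $b$ and the other $\bar d_i$ act as $0$. Then $D(m)$ acts as $bm$, and $\NN(\C_b,\alpha)$ is a module of the intermediate series. If $\alpha\in\Z$, then $\C_0\otimes t^0$ is a submodule of $\NN(\C_0,\alpha)$, and $\bigoplus_{\lambda\ne0}\C_1\otimes t^\lambda$ is a submodule of $\NN(\C_1,\alpha)$. So these two modules are not simple.

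\medskip
For completeness we check the module axiom \cite[Proposition 1]{LLZ}, using exponential vector fields as in \cite[Sect.~3.1]{LZ}.

\begin{proposition}\label{module}
$\NN(M,\alpha)$ is a $\V$-module.
\end{proposition}

\begin{proof}
The assignment $\bar d_i\mapsto s^{i+1}\frac{d}{ds}$ identifies $\ar$ with $s\C[[s]]\frac{d}{ds}$ modulo $s^{r+2}\C[[s]]\frac{d}{ds}$, and sends $D(m)$ to $(e^{ms}-1)\frac{d}{ds}$. Bracketing these vector fields gives
\[
[D(m),D(k)]=(k-m)D(m+k)-kD(k)+mD(m).
\]
Therefore
\begin{multline*}
(\lambda+k+D(m))(\lambda+D(k))-(\lambda+m+D(k))(\lambda+D(m))\\
=(k-m)(\lambda+D(m+k)),
\end{multline*}
which says that $d_md_k-d_kd_m=(k-m)d_{m+k}$ on $M\otimes t^\lambda$.
\end{proof}

\section{Simplicity and isomorphism classes of $\NN(M,\alpha)$}

Let $M$ be any $\ar$-module and $W$ a submodule of $\NN(M,\alpha)$. Since $d_0$ acts as $\lambda$ on $M\otimes t^\lambda$, we have $W=\bigoplus_\lambda W_\lambda\otimes t^\lambda$ with subspaces $W_\lambda\subseteq M$. By \eqref{def},
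\begin{equation}\label{move}
\big(\lambda+D(\mu-\lambda)\big)W_\lambda\subseteq W_\mu,\qquad\forall\ \lambda,\mu\in\alpha+\Z.
\end{equation}
Call $q\in M[x]$ a {\em section} of $W$ if $q(\lambda)\in W_\lambda$ for all $\lambda\in\alpha+\Z$. The sections form a $\C[x]$-module. For $v\in W_\nu$, a section $q$, $m\in\Z$ and $\mu\in\alpha+\Z$, formula \eqref{move} says that
\begin{enumerate}
\item[(a)] $\big(\nu+D(x-\nu)\big)v$ is a section;
\item[(b)] $\big(x-m+D(m)\big)q(x-m)$ is a section;
\item[(c)] $\big(x+D(\mu-x)\big)q(x)\in W_\mu$ for all $x\in\alpha+\Z$.
\end{enumerate}

\begin{lemma}\label{lead}
For $e\in\Z_+$, the coefficients of $x^e$ in the sections of $W$ of degree at most $e$ form an $\ar$-submodule $L_e$ of $M$.
\end{lemma}

\begin{proof}
Let $q(x)=ux^e+\cdots$ be a section, where dots denote terms of lower degree. Subtracting $xq(x)$ from (b), we obtain the section
\begin{multline*}
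x\big(q(x-m)-q(x)\big)+\big(D(m)-m\big)q(x-m)\\
=\big(D(m)-(e+1)m\big)u\,x^e+\cdots.
\end{multline*}
So the subspace $L_e$ is stable under every $D(m)$, and these span $\ar$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{simple}
Let $r\in\Z_+$, $\alpha\in\C$, and let $M$ be a simple $\ar$-module. Then $\NN(M,\alpha)$ is simple, except when $\alpha\in\Z$ and $M$ is isomorphic to $\C_0$ or $\C_1$. In particular, if $r\ge1$ and $\bar d_r$ is injective on $M$, then $\NN(M,\alpha)$ is simple for every $\alpha$.
\end{theorem}

\begin{proof}
Suppose that $W$ is a nonzero proper submodule. Choose a nonzero vector $v$ in some $W_\nu$ and a nonzero $f\in M^*$ vanishing on some $W_\mu$. Put
\[
p(x)=\big(\nu+D(x-\nu)\big)v\in M[x],\qquad
F(x)=f\circ\big(x+D(\mu-x)\big)\in M^*[x].
\]
Assume first that both are nonzero, and let $e=\deg p$. Then $L_e\ne0$ by (a), so $L_e=M$ by Lemma~\ref{lead}. By (c), the scalar polynomial $F(x)q(x)$ is zero for every section $q$. Hence the leading coefficient of $F$ vanishes on $L_e=M$, which is absurd. Thus $p=0$ or $F=0$.

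If $p=0$, then $(\nu+D(m))v=0$ for all $m\in\Z$. Taking $m=0$ gives $\nu=0$, and then $\ar v=0$. So $\alpha\in\Z$ and $M\cong\C_0$.

If $F=0$, then $f\circ(\mu-m+D(m))=0$ for all $m\in\Z$. Taking $m=0$ gives $\mu=0$, and then $f$ is a nonzero homomorphism $M\to\C_1$. So $\alpha\in\Z$ and $M\cong\C_1$.

The last assertion follows because $\bar d_r$ kills $\C_0$ and $\C_1$ when $r\ge1$.
\end{proof}

This is the complete criterion. The two exceptional modules are not simple by the Example, and a nonzero proper submodule $M'$ of $M$ gives a nonzero proper submodule $\NN(M',\alpha)$ of $\NN(M,\alpha)$.

Applying Lemma~\ref{lead} to the graph of an isomorphism, we recover \cite[Theorem 5]{LLZ}.

\begin{theorem}\label{iso}
Let $r,r'\ge1$ and $\alpha,\alpha'\in\C$. Let $M$ be a simple $\ar$-module with $\bar d_r$ injective, and $M'$ a simple $\mathfrak a_{r'}$-module with $\bar d_{r'}$ injective. Then $\NN(M,\alpha)\cong\NN(M',\alpha')$ if and only if $\alpha-\alpha'\in\Z$, $r=r'$ and $M\cong M'$.
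\end{theorem}

\begin{proof}
The conditions are sufficient by \eqref{def}. Conversely, an isomorphism preserves weights. So $\alpha+\Z=\alpha'+\Z$, and the isomorphism is given on the weight spaces by linear bijections $\phi_\lambda\colon M\to M'$. Regard $M$ and $M'$ as modules over $\mathfrak a_{\max(r,r')}$. The graph of the isomorphism is a submodule $W$ of $\NN(M\oplus M',\alpha)$, and $W_\lambda$ is the graph of $\phi_\lambda$.

Let $(q_1,q_2)$ be a nonzero section of $W$. Both components are nonzero, since $\phi_\lambda(q_1(\lambda))=q_2(\lambda)$ for all $\lambda$. For a fixed $\mu$, (c) gives the polynomial identity
\[
\phi_\mu\Big(\big(x+D(\mu-x)\big)q_1(x)\Big)=\big(x+D(\mu-x)\big)q_2(x).
\]
The polynomial $x+D(\mu-x)$ has degree $r+1$ on $M$ and degree $r'+1$ on $M'$, with injective leading coefficient in both cases. Hence
\[
r+\deg q_1=r'+\deg q_2.
\]
The section (a) attached to a nonzero vector of $W_\nu$ has components of degrees $r+1$ and $r'+1$. It follows that $r=r'$, and therefore $\deg q_1=\deg q_2$ for every nonzero section. Thus $L_{r+1}$ is a nonzero submodule of $M\oplus M'$ that meets each summand in $0$. As $M$ and $M'$ are simple, it projects isomorphically onto both.
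\end{proof}

\section{The twisted modules $\NN(M,\beta)$}

Let $\beta\in\C[t,t^{-1}]$. On $M\otimes\C[t,t^{-1}]$, let $\ar$ act on the first factor, and let $t^{\pm1}$ and $\partial=t\frac{d}{dt}+\beta$ act on the second. The module $\NN(M,\beta)$ of \cite[Sect.~6]{LLZ} is this space with $c=0$ and $d_m=t^m(\partial+D(m))$. Thus
\begin{equation}\label{twist}
d_mt^k=t^{m+k}\big(\partial+k+D(m)\big),\qquad\forall\ m,k\in\Z,
\end{equation}
and the proof of Proposition~\ref{module} applies with $\partial$ in place of $\lambda$. If $\beta$ is not constant, there is no weight decomposition, but the argument of Sect.~3 still works with sections taking values in the whole module. The next result contains \cite[Theorem 8]{LLZ}.

\begin{theorem}
Let $M$ be a simple $\ar$-module that is not isomorphic to $\C_0$ or $\C_1$. Then $N=\NN(M,\beta)$ is simple for every $\beta\in\C[t,t^{-1}]$.
\end{theorem}

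\begin{proof}
Suppose that $W$ is a nonzero proper submodule. Choose $0\ne w\in W$ and $0\ne f\in N^*$ with $f(W)=0$, and put
\[
p(x)=\big(\partial+D(x)\big)w,\qquad F(x)=f\circ\big(\partial+x+D(-x)\big).
\]
If $p=0$, then $\ar w=0$, so $M\cong\C_0$. If $F=0$, then $f\circ D(m)=mf$ for all $m$, so $f$ restricts to a nonzero homomorphism from some $M\otimes t^j$ to $\C_1$, and $M\cong\C_1$. Hence both polynomials are nonzero.

Now call $q\in N[x]$ a section if $t^nq(n)\in W$ for all $n\in\Z$. Then $p$ is a section. Let $e=\deg p$, and let $L\ne0$ be the space of coefficients of $x^e$ in the sections of degree at most $e$. If $q=ux^e+\cdots$ is a section, then so is $t^mq(x+m)=t^mu\,x^e+\cdots$, and by \eqref{twist} so is
\begin{multline*}
\big(\partial+x-m+D(m)\big)q(x-m)-xq(x)\\
=\big(\partial+D(m)-(e+1)m\big)u\,x^e+\cdots.
\end{multline*}
So $L$ is stable under $t^{\pm1}$, under $\partial$ (take $m=0$), and under $\ar$. Being stable under $t\frac d{dt}=\partial-\beta$, it is graded by the powers of $t$. Hence $L=L'\otimes\C[t,t^{-1}]$ for a nonzero submodule $L'$ of $M$, that is, $L=N$.

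Finally, \eqref{twist} gives $F(n)q(n)=f\big(d_{-n}t^nq(n)\big)=0$ for every section $q$ and all $n\in\Z$. So the leading coefficient of $F$ vanishes on $L=N$, a contradiction.
\end{proof}

\end{document}
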